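\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathrm D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Nonlinear $L^1$-KMS inequalities]{Limiting Korn-Maxwell-Sobolev inequalities\\ for arbitrary closed constraints}
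\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $k$-th order differential operator $\B$ of constant rank, we characterise the closed sets $K$ for which
\[
\norm{\D^{k-1}P}_{L^{\frac n{n-1}}(\R^n)}\le c\big(\norm{\dist(\D^{k-1}P,K)}_{L^{\frac n{n-1}}(\R^n)}+\norm{\B P}_{L^1(\R^n)}\big)
\]
holds on $C_c^\infty(\R^n;V)$. No convexity, homogeneity or smoothness of $K$ is assumed. The conditions are Korn's inequality and the absence of point singularities in the relaxed blow-ups and blow-downs of $K$. They are sufficient for every $\B$. For linear $K$ this is the theorem of Gmeineder, Lewintan and Van Schaftingen. We also show that the optimal constant in front of the first term is determined by fields with a single point source, even for nonlinear part maps that depend measurably on the position.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{KMS-type inequalities}
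Throughout, $n\ge2$ and $p=\frac n{n-1}$. Korn's inequality controls a gradient by its symmetric part. For a field that is not a gradient, one has to add a term which measures the incompatibility. The model case is the planar estimate of $\norm P_{L^2}$ by $\norm{\sym P}_{L^2}+\norm{\Curl P}_{L^1}$, due to \textsc{Garroni, Leoni \& Ponsiglione} \cite{GLP}. All linear inequalities of this kind were determined by \textsc{Gmeineder, Lewintan \& Van Schaftingen} \cite[Thm.~3.1]{GLV}. If $\A$ is a linear map on $V$ and $\B$ is a homogeneous constant coefficient operator of order $k$, then
\begin{equation}\label{eq:lin}
\norm{P}_{\dot W^{k-1,p}}\le c\big(\norm{\A[P]}_{\dot W^{k-1,p}}+\norm{\B P}_{L^1}\big),\qquad P\in C_c^\infty(\R^n;V),
\end{equation}
holds if and only if $\B$ is reduced elliptic and reduced cancelling:
\begin{equation}\label{eq:alg}
\bigcup_{\xi\ne0}\ker\A\cap\ker\B[\xi]=\{0\},\qquad\bigcap_{\xi\ne0}\B[\xi](\ker\A)=\{0\}.
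\end{equation}

The first term on the right of \eqref{eq:lin} is a distance to a linear space. In nonlinear elasticity and in compensated integrability, that space is replaced by an energy well or by a cone. We therefore ask for which closed sets $K\ni0$ one has
\begin{equation}\label{KMS}\tag{KMS}
\norm{\D^{k-1}P}_{L^p}\le c\big(\norm{\dist(\D^{k-1}P,K)}_{L^p}+\norm{\B P}_{L^1}\big),\qquad P\in C_c^\infty(\R^n;V).
\end{equation}

\subsection{Context and main results}
Earlier work falls into four groups.

\emph{Linear constraints.} The proof in \cite{GLV} splits $P$ along $\ker\A$ and its orthogonal complement, as in \cite{GLN2}, and then applies the strong estimates of \textsc{Bourgain \& Brezis} \cite{BB} in the form given in \cite{VS}. See \cite{GLN1} for $\B=\Curl$ and \cite{LS} for a variant with reduced constant rank. Such a splitting is not available for a nonlinear set.

\emph{Wells.} For $\B=\Curl$, rigidity estimates on domains are known for $\mathrm{SO}(2)$ \cite{MSZ}, for $\mathrm{SO}(n)$ \cite{CG} and for two strongly incompatible wells \cite{CS}.

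\emph{Cones.} \textsc{Serre} \cite{Serre} and \textsc{Guerra, Rai\c t\u a \& Schrecker} \cite{GRS} treat fields with values in specific cones. In \cite{ADHRS} the limiting exponent is reached for convex cones close to an elliptic subspace, if $\B$ is cancelling and of constant rank.

\emph{Potentials.} The principle that Dirac masses are the only obstruction to limiting estimates appears in the work of \textsc{Stolyarov} \cite{St1,St2}. \textsc{Long \& Zou} \cite{LZ} characterise bounds for $p$-homogeneous functionals of a potential by a test on concentric sources. In \cite{St2,LZ} the field is a convolution of its source, which corresponds to elliptic $\B$. In \eqref{KMS}, by contrast, $P$ contains an arbitrary $\B$-free part.

The following example shows that the answer cannot be read off from the span or the convex hull of $K$.

\begin{example}
Let $n=2$ and $\B=\Curl$, and identify the conformal matrices with $\C$. For $K=\C$, inequality \eqref{KMS} fails because of the field $1/z$, whose $\Curl$ is a Dirac mass. It becomes true if an open sector, however thin, is removed from $\C$. It holds for a logarithmic spiral and fails for an Archimedean spiral. All of this follows from Corollary \ref{cor:por}.
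\end{example}

Our main result, Theorem \ref{thm:main}, covers every closed set $K\ni 0$. For $\B$ of constant rank, it states that \eqref{KMS} holds if and only if
\begin{itemize}
\item Korn's inequality holds for $\B$-free fields, and
\item no solution of $\B P=w\delta_0$ with $w\neq0$ and logarithmic energy has $\D^{k-1}P$ in the quasiconvex hull of a blow-up or blow-down of $K$.
\end{itemize}
For arbitrary $\B$, the corresponding conditions characterise the stronger inequality in which $L^1$ is replaced by $L^1+\dot W^{-1,p}$. For linear $K$ they reduce to \eqref{eq:alg}. Theorem \ref{thm:test} identifies the optimal constant in front of the first term, also for part maps that are merely measurable in $x$.

The proofs do not use Bourgain-Brezis estimates. They rest on the identity $\dist(\one_EU,K)=\one_E\dist(U,K)$ and on Proposition \ref{prop:dec}. The latter cuts any field into disjointly supported pieces, each of which has at most one point source, up to a small error.

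\subsection{Structure of the paper}
Section \ref{sec:pre} contains notation and auxiliary estimates. The theorems are stated and proved in Section \ref{sec:main}. In Section \ref{sec:ex} we make the criterion explicit for linear spaces, smooth wells and elliptic sets in the plane. We also show there that the cancellation condition cannot be replaced by its algebraic counterpart, and that the constant rank hypothesis cannot be dropped.

\section{Notation and preliminaries}\label{sec:pre}
\subsection{General notation}
The spaces $V,\widetilde V,W$ are finite dimensional real inner product spaces. We write $\norm\cdot_q$ for the norm of $L^q(\R^n)$, $\mathcal M$ for the Hardy-Littlewood maximal operator, and $tB$ for the concentric dilate of a ball $B$. The space $\dot W^{k-1,p}$ consists of all $P\in W^{k-1,p}_\loc(\R^n;V)$ with $\D^{k-1}P\in L^p$. Let $\Gamma(x)=|x|^{1-n}$ and $If=\Gamma*f$, so that $I$ is a multiple of $(-\Delta)^{-1/2}$. We use the norms
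\[
\norm g_{\dot W^{-1,p}}=\norm{Ig}_p,\qquad
\norm g_{L^1+\dot W^{-1,p}}=\inf_{f\in L^1}\big(\norm f_1+\norm{I(g-f)}_p\big).
\]
Fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$, and put $\phi_r=r^{-n}\phi(\cdot/r)$. A \emph{point source} is a function
\[
d=\phi_r(\cdot-y)-\phi_R(\cdot-y),\qquad y\in\R^n,\quad0<r<R.
\]
The associated \emph{truncated kernel} is $h=\Gamma(\cdot-y)\one_{\{r<|\cdot-y|<R\}}$. The $L^p$-norm of $I\phi_r-\Gamma\one_{\{|\cdot|>r\}}$ is finite and independent of $r$. Hence
\begin{equation}\label{eq:dh}
\norm d_1\le2,\qquad\norm{Id-h}_p\le C,\qquad\norm h_p^p=|\mathbb S^{n-1}|\log(R/r).
\end{equation}

\subsection{Differential operators}
Let $\B=\sum_{|\alpha|=k}\B_\alpha\partial^\alpha$ with $k\ge1$ and linear maps $\B_\alpha\colon V\to W$, and let $\B[\xi]=\sum\xi^\alpha\B_\alpha$. The operator has \emph{constant rank} if the rank of $\B[\xi]$ is the same for all $\xi\ne0$. The derivative $\D^{k-1}P$ takes values in $X=V\otimes\odot^{k-1}\R^n$, and $\B P=\B'\D^{k-1}P$ for a first order operator $\B'$.

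Let $\Pi$ be the Fourier multiplier whose symbol is the orthogonal projection of $X$ onto $V\otimes\xi^{\otimes(k-1)}$. Its range in $L^p$ is $\D^{k-1}\dot W^{k-1,p}$, and $\D^{k-1}C_c^\infty$ is dense in this range. We put
\[
TU=(I\B'U,\ U-\Pi U)
\]
and identify $W$ with $W\times\{0\}$, so that $T\D^{k-1}P=I\B P$. The symbol of $T$ is smooth and homogeneous of degree zero. Thus $T$ is a Calder\'on-Zygmund operator, and it is bounded on $L^q(\omega)$ for $1<q<\infty$ and $\omega\in A_q$, with a norm controlled by the $A_q$-constant \cite[Ch.~V]{Stein}. It is also bounded on $L^q(\T^n)$, where we let it annihilate constants. If $\Psi$ is a trigonometric polynomial of mean zero and $\chi$ is bounded with compact support, then
\begin{equation}\label{eq:osc}
T\big(\chi\Psi(j\,\cdot)\big)-\chi\,(T\Psi)(j\,\cdot)\to0\quad\text{in }L^p\text{ as }j\to\infty.
\end{equation}
Indeed, this holds in $L^2$ by Plancherel's theorem, and the sequence is bounded in $L^q$ for $1<q<p$.

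A \emph{part map} is a map $\A\colon\R^n\times X\to\widetilde V$ which is measurable in the first variable, uniformly Lipschitz in the second, and satisfies $\A(x,0)=0$. We write $\A[U](x)=\A(x,U(x))$. Then $\A[\one_EU]=\one_E\A[U]$ for every measurable set $E$. The main example is $\A=\dist(\cdot,K)$ with $0\in K$.

For $f\in L^1(\R^n;W)$, an inequality
\[
\norm{\D^{k-1}P}_p\le\gamma\norm{\A[\D^{k-1}P]}_p+c\big(\norm f_1+\norm{\B P-f}_{\dot W^{-1,p}}\big),\qquad P\in C_c^\infty,
\]
extends by density to the range of $\Pi$. Applying it to $\Pi U$, we see that it is equivalent to
\begin{equation}\label{eq:U}
\norm U_p\le\gamma\norm{\A[U]}_p+c\big(\norm f_1+\norm{TU-If}_p\big),\qquad U\in L^p(\R^n;X).
\end{equation}
Here $\gamma$ is unchanged, and the change of $c$ does not depend on $f$. We pass freely between the two forms.

\begin{lemma}\label{lem:cut}
Let $A_\rho=\{\rho<|x|<2\rho\}$ and $\chi_\rho=\chi(\cdot/\rho)$, where $\chi\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. For $P\in W^{k-1,1}_\loc(\R^n;V)$ there is a polynomial $q$ with $\D^{k-1}q=0$ such that $P^\rho=\chi_\rho(P-q)$ satisfies
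\[
\norm{\D^{k-1}P^\rho}_{L^p(A_\rho)}+\norm{\B P^\rho-\chi_\rho\B P}_1\le C\norm{\D^{k-1}P}_{L^p(A_\rho)}.
\]
\end{lemma}
\begin{proof}
Choose $q$ by Poincar\'e's inequality on the connected set $A_\rho$. Then use Leibniz' rule, H\"older's inequality and $|A_\rho|^{1-1/p}=C\rho$.
\end{proof}
If $P\in\dot W^{k-1,p}$ and $\B P\in L^1$, the lemma gives $\D^{k-1}P^\rho\to\D^{k-1}P$ in $L^p$ and $\B P^\rho\to\B P$ in $L^1$ as $\rho\to\infty$. By mollification, inequalities of the type \eqref{KMS} therefore extend to all such $P$.

\begin{lemma}\label{lem:rot}
Let $J(\xi)$ be orthogonal projections of a finite dimensional space, smooth and homogeneous of degree zero in $\xi\neq0$. Let $Y=\bigcap_{\xi\ne0}\ker J(\xi)$. Then $\dist(z,Y)\norm g_p\le C\norm{J(\D)(zg)}_p$ for all vectors $z$ and all radial scalar $g\in L^p$.
\end{lemma}
\begin{proof}
The spherical mean $\bar J$ of $J$ is positive semidefinite with kernel $Y$. The mean of $J(\D)(zg)\circ O$ over $O\in\mathrm{SO}(n)$ is $g\bar Jz$.
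\end{proof}

\subsection{Sharp cut-offs}
We write $[T,\one_E]U=T(\one_EU)-\one_ETU$. Part (a) of the next lemma is a commutator estimate of the kind studied in \cite{JRW}. Recall that $v>0$ is an $A_1$-weight if $\mathcal Mv\le Cv$ almost everywhere.

\begin{lemma}\label{lem:com}
Let $U\in L^p(\R^n;X)$.
\begin{enumerate}
\item If $v$ is an $A_1$-weight, then $\sum_{j\in\mathbb Z}\norm{[T,\one_{\{v>2^j\}}]U}_p^p\le C\norm U_p^p$, where $C$ depends on $v$ only through its $A_1$-constant.
\item Let $B_i$, $i\ge1$, be disjoint balls. Put $F_{l,i}=2^{-l}B_i$ and $F_{l,0}=\R^n\setminus\bigcup_{i\ge1}F_{l,i}$. Then $\sum_{l\ge1}\sum_{i\ge0}\norm{[T,\one_{F_{l,i}}]U}_p^p\le C\norm U_p^p$, where $C$ is independent of the balls.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $E=\{v>s\}$ we have $[T,\one_E]U=\one_{E^c}T(\one_EU)-\one_ET(\one_{E^c}U)$. Both $v^{1-p}$ and $v$ belong to $A_p$, so
\[
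\norm{[T,\one_E]U}_p^p\le C\int_{\{v>s\}}|U|^p\Big(\frac sv\Big)^{p-1}\dd x+C\int_{\{v\le s\}}|U|^p\,\frac vs\dd x.
\]
It remains to sum over $s=2^j$.

(b) Let $B_i=B(y_i,R_i)$ and $\omega_i=R_i/|\cdot-y_i|$. The $\omega_i$ are $A_1$-weights with a common constant, because $n\ge2$. We claim that $\omega=\max\{1,\sup_i\omega_i\}$ is an $A_1$-weight as well. It equals $\omega_i$ on $B_i$ and $1$ outside the balls. Let $B$ be a ball of radius $\rho$. The balls $B_i$ that meet $B$ and have $R_i\le\rho$ lie in $3B$, so they contribute at most $C\sum|B_i|\le C|B|$ to $\int_B\omega$. At most $3^n$ larger balls meet $B$, and each contributes at most $C|B|\inf_B\omega_i$. This proves the claim. Since $F_{l,0}=\{\omega\le2^l\}$, part (a) bounds the terms with $i=0$.

For $i\ge1$ we write
\[
[T,\one_{F_{l,i}}]U=[T,\one_{F_{l,i}}](\one_{B_i}U)-\one_{F_{l,i}}T(\one_{B_i^c}U).
\]
By (a) with $v=\omega_i$, the first terms contribute at most $C\int_{B_i}|U|^p$. By the kernel estimates, the oscillation of $T(\one_{B_i^c}U)=TU-T(\one_{B_i}U)$ on $\frac12B_i$ is at most $C\inf_{B_i}\mathcal MU$. Therefore
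\[
|B_i|\sup_{\frac12B_i}|T(\one_{B_i^c}U)|^p\le C\int_{B_i}\big(|TU|^p+(\mathcal MU)^p\big)\dd x.
\]
As $|F_{l,i}|=2^{-ln}|B_i|$, summation over $l$ and $i$ completes the proof.
\end{proof}

\subsection{Hulls}
For a closed set $L\subset X$ with $0\in L$ and for $a\in X$, let
\[
\varrho_L(a)=\inf\Big\{\norm{\dist(a+\Psi,L)}_{L^p(\T^n)}+\norm{T\Psi}_{L^p(\T^n)}:\ \Psi\in L^p(\T^n;X),\ \int_{\T^n}\Psi=0\Big\}.
\]
The \emph{hull} of $L$ is $L^\B=\{\varrho_L=0\}$. It contains $L$, and it lies in the closed convex hull of $L$ by Jensen's inequality. The function $\varrho_L$ is $1$-Lipschitz, so $\varrho_L\le\dist(\cdot,L^\B)$. For $k=1$ and constant rank, $L^\B$ is the zero set of the $\B$-quasiconvex envelope of $\dist(\cdot,L)^p$ in the sense of \textsc{Fonseca \& M\"uller} \cite{FM}. The next lemma adapts their arguments to arbitrary $\B$.

\begin{lemma}\label{lem:hull}
\begin{enumerate}
\item If \eqref{eq:U} holds for all $f$ with $\A=\dist(\cdot,L)$, then it holds for all $f$ with $\A=\dist(\cdot,L^\B)$ and other constants.
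\item Let $\Omega$ be a cube and $P_j\rightharpoonup P$ in $W^{k-1,p}(\Omega)$. If $\B P_j\to0$ in $W^{-1,p}(\Omega)$ and $\dist(\D^{k-1}P_j,L)\to0$ in measure, then $\D^{k-1}P\in L^\B$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By density we may assume that $U=\sum_Qa_Q\one_Q$ with finitely many disjoint cubes $Q$. Choose trigonometric polynomials $\Psi_Q$ that are almost optimal for $\varrho_L(a_Q)$. Apply \eqref{eq:U} to $U+\sum_Q\one_Q\Psi_Q(j\,\cdot)$, which converges weakly to $U$. By \eqref{eq:osc} we obtain in the limit
\[
\norm U_p\le(\gamma+c)\norm{\varrho_L(U)}_p+c\big(\norm f_1+\norm{TU-If}_p\big).
\]

(b) Put $U_j=\D^{k-1}P_j$ and $U=\D^{k-1}P$. After passing to a subsequence, there are $M_j\to\infty$ such that $\widetilde U_j=U_j\one_{\{|U_j|\le M_j\}}$ is $p$-equi-integrable; this is the standard truncation argument, see \cite{FMP}. Then $U_j-\widetilde U_j\to0$ in $L^q$ for $1<q<p$, and $\dist(\widetilde U_j,L)\to0$ in $L^p$.

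Regard a cube $Q\subset\Omega$ as a torus with normalised measure. Let $\chi\in C_c^\infty(Q;[0,1])$ and $\psi_j=\chi(P_j-P)$. By Rellich's theorem, $\B\psi_j\to0$ in $W^{-1,p}$ and $\D^{k-1}\psi_j-\chi(U_j-U)\to0$ in $L^p$. Hence $\Psi_j=\chi(\widetilde U_j-U)$ has mean tending to zero, and $T\Psi_j\to0$ in $L^q$. Since $T$ is bounded on $L^p$ and on $L^{2p}$, it preserves $p$-equi-integrability. So $T\Psi_j\to0$ in $L^p$. For every $a\in X$ it follows that
\[
\varrho_L(a)\le\norm{U-a}_{L^p(Q)}+\sup_j\norm{(1-\chi)(\widetilde U_j-U)}_{L^p(Q)}.
\]
Let $\chi\uparrow1$, and then shrink $Q$ to a Lebesgue point $x$ of $U$, with $a=U(x)$.
\end{proof}

\section{Nonlinear limiting KMS inequalities}\label{sec:main}
\subsection{The main result and its proof}
Let $K\subset X$ be closed with $0\in K$. A closed set $L$ is a \emph{limit set} of $K$ if $\dist(\cdot,\lambda_jK)\to\dist(\cdot,L)$ locally uniformly, for some positive sequence with $\lambda_j\to0$ or $\lambda_j\to\infty$. By the Arzel\`a-Ascoli theorem, every such sequence has a subsequence that produces a limit set. A cone is its own unique limit set.

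A \emph{point singularity in} $L^\B$ is a map $P\in W^{k-1,1}_\loc(\R^n;V)$ with $\D^{k-1}P\in L^\B$ almost everywhere and
\[
\B P=w\delta_0,\quad w\ne0,\qquad\int_{\{1/R<|x|<R\}}|\D^{k-1}P|^p\dd x=O(\log R)\quad\text{as }R\to\infty.
\]
We call $\B$ \emph{cancelling relative to} $K$ if there is no point singularity in $L^\B$ for any limit set $L$ of $K$.

\begin{theorem}[Nonlinear $L^1$-KMS inequalities]\label{thm:main}
Let $n\ge2$, let $\B$ be any homogeneous constant coefficient operator of order $k\ge1$, and let $K\subset X$ be closed with $0\in K$. The following are equivalent.
\begin{enumerate}
\item There is $c>0$ such that, for all $P\in C_c^\infty(\R^n;V)$,
\begin{equation}\label{eq:S}
\norm{\D^{k-1}P}_p\le c\big(\norm{\dist(\D^{k-1}P,K)}_p+\norm{\B P}_{L^1+\dot W^{-1,p}}\big).
\end{equation}
\item $\B$ is cancelling relative to $K$, and there is $c>0$ such that Korn's inequality
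\begin{equation}\label{eq:K}
\norm{\D^{k-1}P}_p\le c\big(\norm{\dist(\D^{k-1}P,K)}_p+\norm{\B P}_{\dot W^{-1,p}}\big)
\end{equation}
holds for all $P\in C_c^\infty(\R^n;V)$.
\end{enumerate}
In particular, {\rm(b)} implies \eqref{KMS}. If $\B$ has constant rank, then both statements are equivalent to \eqref{KMS}, and it suffices to require \eqref{eq:K} for $P\in\dot W^{k-1,p}$ with $\B P=0$.
\end{theorem}

The theorem rests on a reduction to point sources which preserves the leading constant. Given a part map $\A$ and $\gamma\ge0$, consider the assertion that
\[
\norm{\D^{k-1}P}_p\le\gamma\norm{\A[\D^{k-1}P]}_p+c\,\mathcal R
\]
for some $c>0$, in the following four versions. Here $w$ ranges over $W$ and $d$ over all point sources.
\[
\begin{array}{lll}
(\mathrm S_\gamma)&\mathcal R=\norm{\B P}_{L^1+\dot W^{-1,p}}&\text{for all }P\in C_c^\infty,\\[2pt]
(\mathrm{KMS}_\gamma)&\mathcal R=\norm{\B P}_1&\text{for all }P\in C_c^\infty,\\[2pt]
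(\mathrm T_\gamma)&\mathcal R=|w|+\norm{\B P-wd}_{\dot W^{-1,p}}&\text{for all }P\in C_c^\infty\text{ and all }w,d,\\[2pt]
(\mathrm T^0_\gamma)&\mathcal R=|w|&\text{for all }w,d\text{ and }P\in\dot W^{k-1,p}\text{ with }\B P=wd.
\end{array}
\]

\begin{theorem}[Point sources determine the optimal constant]\label{thm:test}
For every $\B$, every part map $\A$ and all $\gamma'>\gamma\ge0$, we have $(\mathrm T_\gamma)\Rightarrow(\mathrm S_{\gamma'})$. If $\B$ has constant rank, then also
\[
(\mathrm S_\gamma)\Rightarrow(\mathrm{KMS}_\gamma)\Rightarrow(\mathrm T^0_\gamma)\Rightarrow(\mathrm T_\gamma),
\]
so that the infimum of the admissible $\gamma$ is the same in all four versions.
\end{theorem}

\begin{remark}
For linear $K$, statements (a) and (b) are equivalent to \eqref{KMS} without any rank hypothesis, see Corollary \ref{cor:lin}. For nonlinear $K$ this is false, see Section \ref{sec:rank}. Theorem \ref{thm:test} does not assert that the infimum is attained.
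\end{remark}

The key step is the following decomposition, which we prove in Section \ref{sec:dec}.

\begin{proposition}\label{prop:dec}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. Given $U\in L^p(\R^n;X)$ and $f\in L^1(\R^n;W)$, there are a countable measurable partition $(E_\iota)$ of $\R^n$, vectors $w_\iota\in W$ and point sources $d_\iota$ such that
\[
\Big(\sum_\iota\big(|w_\iota|+\norm{T(\one_{E_\iota}U)-w_\iota Id_\iota}_p\big)^p\Big)^{1/p}\le\varepsilon\norm U_p+C_\varepsilon\big(\norm f_1+\norm{TU-If}_p\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Assume $(\mathrm T_\gamma)$, in the form \eqref{eq:U} with $f=wd$. Apply it to each $\one_{E_\iota}U$ and take the $\ell^p$-norm in $\iota$. Since $\A[\one_{E_\iota}U]=\one_{E_\iota}\A[U]$, we obtain
\[
\norm U_p\le\gamma\norm{\A[U]}_p+2c\varepsilon\norm U_p+2cC_\varepsilon\big(\norm f_1+\norm{TU-If}_p\big).
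\]
For small $\varepsilon$ this gives $(\mathrm S_{\gamma'})$. The implication $(\mathrm S_\gamma)\Rightarrow(\mathrm{KMS}_\gamma)$ is trivial, and $(\mathrm{KMS}_\gamma)\Rightarrow(\mathrm T^0_\gamma)$ follows from Lemma \ref{lem:cut}.

Now let $\B$ have constant rank and assume $(\mathrm T^0_\gamma)$. Let $P,w,d$ be given, and let $w_0$ be the orthogonal projection of $w$ onto $\bigcap_{\xi\ne0}\B[\xi](V)$. The projection $J(\xi)$ onto $\B[\xi](V)^\perp$ is smooth, and $J(\D)I\B P=0$. Lemma \ref{lem:rot} yields
\[
|w-w_0|\,\norm{Id}_p\le C\norm{J(\D)I(wd-\B P)}_p\le C\norm{\B P-wd}_{\dot W^{-1,p}}.
\]
The Fourier transform of $g=\B P-w_0d$ lies in the range of the symbol of $\B$ at each $\xi\ne0$. The pseudo-inverse of the symbol therefore provides $P'\in\dot W^{k-1,p}$ with $\B P'=g$ and
\[
\norm{\D^{k-1}P'}_p\le C\norm g_{\dot W^{-1,p}}\le C\norm{\B P-wd}_{\dot W^{-1,p}}.
\]
Applying $(\mathrm T^0_\gamma)$ to $P-P'$ and using that $\A$ is Lipschitz, we obtain $(\mathrm T_\gamma)$.
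\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements on constant rank operators follow from Theorem \ref{thm:test} and from the last part of its proof with $w=0$.

(a)$\Rightarrow$(b). Inequality \eqref{eq:K} is contained in \eqref{eq:S}. Multiplying $P$ by $\lambda$ shows that \eqref{eq:S} holds for $\lambda K$ with the same constant. By dominated convergence it holds for every limit set $L$, and by Lemma \ref{lem:hull}(a) it holds for $L^\B$.

Suppose that $P$ is a point singularity in $L^\B$, and put $U=\D^{k-1}P$. For $2r<R$ we apply the inequality to the field $P^R-P^r$ given by Lemma \ref{lem:cut}. The Dirac masses cancel. Moreover, $\D^{k-1}(P^R-P^r)$ equals $U$ on $\{2r<|x|<R\}$ and vanishes outside $\{r\le|x|\le2R\}$. Hence
\[
\norm U_{L^p(\{2r<|x|<R\})}\le C\big(\norm U_{L^p(A_r)}+\norm U_{L^p(A_R)}\big).
\]
By the logarithmic growth, the right-hand side stays bounded along suitable sequences $r\to0$ and $R\to\infty$. So $U\in L^p(\R^n)$. As $P^R$ has compact support, $\B P^R$ has total mass zero. Lemma \ref{lem:cut} then gives $|w|\le C\norm U_{L^p(A_R)}\to0$, a contradiction.

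(b)$\Rightarrow$(a). By Theorem \ref{thm:test} it suffices to prove $(\mathrm T_\gamma)$ for some $\gamma$, with $\A=\dist(\cdot,K)$. Suppose that this fails. Then there are $P_j\in C_c^\infty$, $w_j\in W$, point sources $d_j=\phi_{r_j}-\phi_{R_j}$ and $b_j\in L^p$ such that, with $U_j=\D^{k-1}P_j$,
\[
\B P_j=w_jd_j+\operatorname{div}b_j,\qquad j\big(\norm{\dist(U_j,K)}_p+|w_j|+\norm{b_j}_p\big)<\norm{U_j}_p.
\]
Here we have translated the centre of $d_j$ to the origin. Let $\ell_j=\log(R_j/r_j)$. For large $j$, \eqref{eq:K} and \eqref{eq:dh} give
\[
j|w_j|<\norm{U_j}_p\le C|w_j|(1+\ell_j)^{1/p}.
\]
Thus $w_j\ne0$ and $\ell_j\to\infty$.

We now select a scale. Let $\sigma_j$ be the image under $x\mapsto\log|x|$ of the measure
\[
|w_j|^{-p}\big(|U_j|^p+j^p\dist(U_j,K)^p+j^p|b_j|^p\big)\dd x.
\]
Its total mass is at most $C\ell_j$. By the weak type maximal inequality on the line, all $t$ outside a set of measure $\ell_j/6$ satisfy $\sigma_j([t-M,t+M])\le CM$ for every $M>0$. We can therefore choose such a point $t_j$ in the middle third of $[\log r_j,\log R_j]$, at distance at least $\ell_j/20$ from $\frac1{n-1}\log|w_j|$. Put $\rho_j=e^{t_j}$ and $\lambda_j=\rho_j^{n-1}/|w_j|$. Along a subsequence, $\lambda_j$ tends to $0$ or to $\infty$, and $\lambda_jK$ converges to a limit set $L$.

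Replace $P_j$ by $\lambda_j\rho_j^{1-k}P_j(\rho_j\cdot)$ and $b_j$ by $\lambda_jb_j(\rho_j\cdot)$. The equation $\B P_j=w_jd_j+\operatorname{div}b_j$ persists, now with $|w_j|=1$, $r_j\to0$ and $R_j\to\infty$. Moreover,
\[
\int_{\{e^{-M}<|x|<e^M\}}\big(|U_j|^p+j^p\dist(U_j,\lambda_jK)^p+j^p|b_j|^p\big)\dd x\le CM\qquad\text{for all }M>0.
\]
H\"older's inequality on dyadic annuli gives
\[
\int_{B(0,\rho)}(|U_j|+j|b_j|)\dd x\le C\rho\,(1+|\log\rho|)^{1/p}\qquad\text{for }\rho<1.
\]
After subtracting polynomials and passing to a subsequence, we may thus assume that $w_j\to w$ and that $P_j\rightharpoonup P$ in $W^{k-1,1}_\loc(\R^n)$ and in $W^{k-1,p}_\loc(\R^n\setminus\{0\})$. The limit satisfies $\B P=w\delta_0$ with $|w|=1$, and it has logarithmic energy. On cubes away from the origin, $\B P_j\to0$ in $W^{-1,p}$ and $\dist(U_j,L)\to0$ in measure. By Lemma \ref{lem:hull}(b), $P$ is a point singularity in $L^\B$. This contradicts (b).
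\end{proof}

\subsection{The decomposition}\label{sec:dec}
Let $0\ne f\in L^1(\R^n;W)$, and put $\mu=|f|\dd x$, $u=If$ and $v=I|f|$. Since $\mathcal M\Gamma\le C\Gamma$, the function $v$ is an $A_1$-weight with a constant that depends only on $n$. We define
\begin{gather*}
\theta(x,y,z)=\frac{|y-z|}{|x-y|+|x-z|},\qquad e(x,y)=\int\Gamma(x-z)\theta(x,y,z)\dd\mu(z),\\
G(x)=\frac1{v(x)}\int\Gamma(x-y)e(x,y)\dd\mu(y).
\end{gather*}
Thus $G(x)$ is an average of $e(x,\cdot)$, and it is small compared with $v(x)$ when $\mu$, seen from $x$, looks like a single Dirac mass. We have $\theta\le1$, so $e(x,y)\le v(x)$ and $G\le v$. By the triangle inequality,
\begin{equation}\label{eq:theta}
\theta(x,y,z)\ge s/3\qquad\text{if }|y-z|\ge s|x-y|\text{ and }0<s\le1.
\end{equation}
The following estimate is a continuous relative of the energy increment bounds in \cite{St2} and of the transport lemma in \cite[Sec.~2]{LZ}.

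\begin{lemma}\label{lem:G}
We have $\int v^{p-1}G\dd x\le C\norm f_1^p$.
\end{lemma}
\begin{proof}
For $y\ne z$ let $\rho=|y-z|$ and $m(y,\rho)=\mu(B(y,\rho))$. Then $v(x)\ge m(y,\rho)(\rho+|x-y|)^{1-n}$. Since $p\le2$ and $(n-1)(2-p)=n-2$,
\begin{align*}
&\int v(x)^{p-2}\Gamma(x-y)\Gamma(x-z)\theta(x,y,z)\dd x\\
&\qquad\le m(y,\rho)^{p-2}\int(\rho+|x-y|)^{n-2}\Gamma(x-y)\Gamma(x-z)\theta(x,y,z)\dd x.
\end{align*}
The last integral converges, and by scaling it depends only on $n$. As $\mu$ does not charge spheres,
\[
\int m(y,|y-z|)^{p-2}\dd\mu(z)=\int_0^{\norm f_1}s^{p-2}\dd s=\frac{\norm f_1^{p-1}}{p-1}.
\]
Integration in $y$ with respect to $\mu$ finishes the proof.
\end{proof}

Next we show that, between two levels of $v$, the potential $u$ is close to a sum of well separated truncated kernels.

\begin{lemma}\label{lem:level}
Let $\Lambda\ge\Lambda_0(n)$, $\lambda>0$ and $E=\{\lambda<v\le\Lambda\lambda\}$. There are countably many disjoint balls $B_i$, vectors $w_i\in W$ and truncated kernels $h_i$ supported in $\Lambda^{-1}B_i$ such that
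\[
\Big\|\one_Eu-\sum_iw_ih_i\Big\|_p^p+\sum_i|w_i|^p\le\frac C{\log\Lambda}\norm{\one_Eu}_p^p+C_\Lambda\mathcal E(\lambda),
\]
where $\mathcal E(\lambda)=\lambda^{p-1}\int_EG\dd x+\lambda^p|\{G>\delta\lambda\}|$. The constant $C$ depends only on $n$, while $C_\Lambda$ and $\delta>0$ depend only on $n$ and $\Lambda$.
\end{lemma}
\begin{proof}
We take $\Lambda_0\ge3$, and we fix $\eta>0$ small in terms of $n$ and $\Lambda$.

\emph{Step 1: the balls.} Call $x\in E$ \emph{good} if $G(x)\le\eta^{n+1}\lambda/3$. For good $x$ there is $y_x\ne x$ with $e(x,y_x)\le\eta^{n+1}\lambda/3$. Put $r_x=|x-y_x|$ and $S_x=B(y_x,\eta r_x)$. By \eqref{eq:theta},
\begin{equation}\label{eq:out}
\int_{S_x^c}\Gamma(x-z)\dd\mu(z)\le\eta^n\lambda.
\end{equation}
For $z\in2S_x$ we have $\frac12\le r_x^{n-1}\Gamma(x-z)\le2$. Together with \eqref{eq:out} and $x\in E$, this gives
\begin{equation}\label{eq:mass}
\lambda/4\le\mu(S_x)r_x^{1-n}\le2\Lambda\lambda,\qquad\mu(2S_x)\le2\mu(S_x).
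\end{equation}
In particular the radii $r_x$ are bounded. By Vitali's lemma, the balls $B_x=B(y_x,\Lambda^3r_x)$ contain a disjoint subfamily $B_i=B(y_i,\Lambda^3r_i)$ such that each $B_x$ meets some $B_i$ with $r_x\le2r_i$.

For such a pair, $S_x$ meets $S_i=B(y_i,\eta r_i)$. Indeed, $|x-z|\le4\Lambda^3r_i$ for $z\in S_i$. If the two sets were disjoint, \eqref{eq:out} and \eqref{eq:mass} would give $\eta^n\ge(4\Lambda^3)^{1-n}/4$, which is false for small $\eta$. It follows that $|x-y_i|<3r_i$. So all good points lie in the balls $D_i=\Lambda^{-1}B_i$. Taking $\delta\le\eta^{n+1}/3$ and using $|u|\le v$, we obtain
\begin{equation}\label{eq:rest}
\int_{E\setminus\bigcup_iD_i}|u|^p\dd x\le C_\Lambda\mathcal E(\lambda).
\end{equation}

\emph{Step 2: one ball.} Fix $i$, and write $S=S_i$, $r=r_i$, $m=\mu(S)$ and $m'=\mu(2S)$. Let $w_i=\int_{2S}f\dd x$, so that $|w_i|\le m'\le2m$. For $y\in S$ put
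\[
Z_y=\{x:\lambda<m\Gamma(x-y)\le\Lambda\lambda\}.
\]
This is an annulus with radii $a<b$ independent of $y$, and $b/a=\Lambda^{1/(n-1)}$. By \eqref{eq:mass}, $r/(4\Lambda)\le a<b\le2\Lambda r$. In particular $Z_y\subset D_i$. If $|x-y_i|\le a/4$, then $|x-z|\le a/2$ for all $z\in S$, so $x$ lies neither in $E$ nor in $Z_y$. It thus suffices to work in $D'=\{a/4<|x-y_i|<\Lambda^2r\}$.

For $x\in D'$ and $y,z\in2S$, the smallness of $\eta$ gives
\begin{gather*}
\Gamma(x-z)\le2\Gamma(x-y),\qquad|\Gamma(x-z)-\Gamma(x-y)|\le C\,\Gamma(x-z)\theta(x,y,z),\\
C_\Lambda^{-1}\lambda\le m\Gamma(x-y)\le C_\Lambda\lambda.
\end{gather*}
For $x\in D'$, $y\in S$ and $z\notin2S$ we have $\theta(x,y,z)\ge C_\Lambda^{-1}$ by \eqref{eq:theta}. We split the integrals defining $u$ and $v$ into $2S$ and its complement. For $x\in D'$ and $y\in S$ this yields
\begin{equation}\label{eq:pt}
|u(x)-w_i\Gamma(x-y)|+|v(x)-m'\Gamma(x-y)|\le C_\Lambda e(x,y).
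\end{equation}
The definition of $G$ shows that, for $x\in D'$,
\begin{equation}\label{eq:av}
\frac1m\int_Se(x,y)\dd\mu(y)\le C_\Lambda\frac{v(x)G(x)}\lambda.
\end{equation}
By \eqref{eq:av} we can fix $y\in S$ with $\int_{E\cap D'}e(x,y)\dd x\le C_\Lambda\int_{E\cap D'}G\dd x$. We set $h_i=\Gamma(\cdot-y)\one_{Z_y}$. Since $e(\cdot,y)\le\Lambda\lambda$ on $E$, \eqref{eq:pt} gives
\begin{equation}\label{eq:main}
\int_{E\cap D'}|u-w_i\Gamma(\cdot-y)|^p\dd x\le C_\Lambda\lambda^{p-1}\int_{E\cap D'}G\dd x.
\end{equation}

It remains to integrate $|w_i|^p\Gamma(\cdot-y)^p$ over the points $x\in D'$ that lie in exactly one of $E$ and $Z_y$. We always have $v(x)\ge\frac12m\Gamma(x-y)$, and we distinguish two cases.
\begin{itemize}
\item If $v(x)\le8m\Gamma(x-y)$, then $m\Gamma(x-y)$ lies in $[\lambda/8,2\lambda]\cup[\Lambda\lambda/8,2\Lambda\lambda]$. These points lie in two annuli of bounded modulus and contribute at most $C|w_i|^p$.
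\item If $v(x)>8m\Gamma(x-y)$, then $m'\Gamma(x-y')<v(x)/2$ for all $y'\in S$. By \eqref{eq:pt}, $e(x,y')\ge v(x)/C_\Lambda$ for all these $y'$. By \eqref{eq:av}, $G(x)>\delta\lambda$ for a suitable $\delta$. These points contribute at most $C_\Lambda\lambda^p|D_i\cap\{G>\delta\lambda\}|$.
\end{itemize}

\emph{Step 3: summation.} Combining these bounds with \eqref{eq:rest} and \eqref{eq:main}, we find
\begin{equation}\label{eq:sum}
\Big\|\one_Eu-\sum_iw_ih_i\Big\|_p^p\le C\sum_i|w_i|^p+C_\Lambda\mathcal E(\lambda).
\end{equation}
The sum on the right is finite, because $\sum_i|w_i|\le\norm f_1$. The $h_i$ have disjoint supports and $\norm{h_i}_p^p=c_n\log\Lambda$. Hence
\[
c_n\log\Lambda\sum_i|w_i|^p\le C\norm{\one_Eu}_p^p+C\sum_i|w_i|^p+C_\Lambda\mathcal E(\lambda).
\]
For $\Lambda\ge\Lambda_0(n)$ we absorb the middle term on the right and insert the result into \eqref{eq:sum}.
\end{proof}

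\begin{proof}[Proof of Proposition \ref{prop:dec}]
We may assume that $f\ne0$ and that $g=TU-u\in L^p$. Then $\norm u_p\le C\norm U_p+\norm g_p$. Let $N$ be a large integer and $\Lambda=2^N$. Constants $C$ without index do not depend on $N$. For $j\in\mathbb Z$ put
\[
E_j=\{2^j<v\le2^{j+N}\},\qquad U_j=\one_{E_j}U.
\]
Almost every point lies in exactly $N$ of the sets $E_j$. By Lemma \ref{lem:com}(a) and Lemma \ref{lem:G},
\[
\sum_j\norm{[T,\one_{E_j}]U}_p^p\le C\norm U_p^p,\qquad
\sum_j\mathcal E(2^j)\le C_N\int(v^{p-1}G+G^p)\dd x\le C_N\norm f_1^p.
\]
Lemma \ref{lem:level} with $\lambda=2^j$ provides $B_{j,i}$, $w_{j,i}$ and $h_{j,i}$ for $i\ge1$. By Lemma \ref{lem:com}(b), for each $j$ there is $l\in\{1,\dots,N\}$ such that the sets $F_{j,i}=2^{-l}B_{j,i}$ and the complement $F_{j,0}$ of their union satisfy
\[
\sum_{i\ge0}\norm{[T,\one_{F_{j,i}}]U_j}_p^p\le\frac CN\norm{U_j}_p^p.
\]
Put $w_{j,0}=0$, and let $h_{j,0}$ be any truncated kernel. For $i\ge1$ the kernel $h_{j,i}$ is supported in $F_{j,i}$. So for all $i\ge0$,
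\begin{align*}
T(\one_{F_{j,i}}U_j)-w_{j,i}h_{j,i}={}&[T,\one_{F_{j,i}}]U_j\\
&+\one_{F_{j,i}}\Big([T,\one_{E_j}]U+\one_{E_j}g+\one_{E_j}u-\sum_{i'}w_{j,i'}h_{j,i'}\Big).
\end{align*}
We sum the $p$-th powers of the norms, using $\sum_j\norm{U_j}_p^p=N\norm U_p^p$ and the analogous identities for $u$ and $g$. This gives
\[
\sum_{j,i}\big(|w_{j,i}|+\norm{T(\one_{F_{j,i}}U_j)-w_{j,i}h_{j,i}}_p\big)^p\le C\norm U_p^p+C_N\big(\norm f_1+\norm g_p\big)^p.
\]
By \eqref{eq:dh} we may replace $h_{j,i}$ by $Id_{j,i}$, where $d_{j,i}$ is the corresponding point source. For some residue class of $j$ modulo $N$, the partial sum is at most $1/N$ times the right-hand side. For $j$ in this class, the sets $E_j\cap F_{j,i}$ partition $\R^n$ up to a null set. It remains to choose $N\ge C\varepsilon^{-p}$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Linear constraints and smooth wells}
For a linear space $K\subset X$ put $V_\xi=\{a\in V:a\otimes\xi^{\otimes(k-1)}\in K\}$.

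\begin{corollary}\label{cor:lin}
For linear $K$ and arbitrary $\B$, each of \eqref{KMS} and \eqref{eq:S} is equivalent to
\begin{equation}\label{eq:Vxi}
\bigcup_{\xi\ne0}V_\xi\cap\ker\B[\xi]=\{0\}\quad\text{and}\quad\bigcap_{\xi\ne0}\B[\xi](V_\xi)=\{0\}.
\end{equation}
\end{corollary}
For $K=\ker\A\otimes\odot^{k-1}\R^n$ we have $V_\xi=\ker\A$, and we recover \cite[Thm.~3.1]{GLV}.
\begin{proof}
Let $\pi$ be the orthogonal projection onto $K^\perp$, and let $s(\xi)$ be the symbol of $U\mapsto(TU,\pi U)$. The first condition in \eqref{eq:Vxi} says that $s(\xi)$ is injective for $\xi\ne0$. Moreover, $(w,0)$ lies in the range of $s(\xi)$ if and only if $w\in\B[\xi](V_\xi)$.

Assume \eqref{eq:Vxi}. Then $\norm U_p\le C(\norm{TU}_p+\norm{\pi U}_p)$ by Mikhlin's theorem. Lemma \ref{lem:rot}, applied to the projection onto the orthogonal complement of the range of $s(\xi)$, gives
\[
|w|\,\norm{Id}_p\le C\big(\norm{TU-wId}_p+\norm{\pi U}_p\big).
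\]
The two estimates yield $(\mathrm T_\gamma)$ for some $\gamma$, and hence \eqref{eq:S}.

Conversely, assume \eqref{KMS}. Suppose that $0\ne a\in V_\xi\cap\ker\B[\xi]$. As in \cite{VS}, we test with $a\,\psi(x\cdot\xi)\chi(x'/R)$, where $\psi,\chi$ are bump functions and $x'$ is the projection of $x$ onto $\xi^\perp$. For large $R$ this gives $R^{(n-1)/p}\le C(R^{(n-1)/p-1}+R^{n-2})$, which is false since $(n-1)/p=n-2+\frac1n$. So $s(\xi)$ is injective. If $0\neq w\in\bigcap_\xi\B[\xi](V_\xi)$, the left inverse of $s$ yields for each point source $d$ a field $P\in\dot W^{k-1,p}$ with $\D^{k-1}P\in K$ and $\B P=wd$. Then $\norm{Id}_p\le C\norm{\D^{k-1}P}_p\le C$ for all $d$, which contradicts \eqref{eq:dh}.
\end{proof}

\begin{corollary}
Let $K\ni0$ be a compact $C^1$-submanifold of $X$ without boundary, and define $V_\xi$ from its tangent space at $0$. Then \eqref{eq:S} holds if and only if \eqref{eq:K} holds and $\bigcap_{\xi\ne0}\B[\xi](V_\xi)=\{0\}$.
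\end{corollary}
\begin{proof}
The limit sets are $\{0\}$ and the tangent space $L$, and the first carries no point singularity. Inequality \eqref{eq:K} passes from $K$ to $L$. It implies the first condition in \eqref{eq:Vxi}, by the test functions used above. Theorem \ref{thm:main} and Corollary \ref{cor:lin}, both applied to $L$, then show that the second condition is equivalent to the absence of point singularities in $L^\B$.
\end{proof}

\subsection{Elliptic sets in the plane}
Let $n=2$, $V=\R^{2\times2}$ and $\B=\Curl$, which has constant rank. Identify $\R^2$ with $\C$ and write $Az=A^+z+A^-\bar z$. Then $\Curl P=2i(\bar\partial P^+-\partial P^-)$. A set $K$ is \emph{elliptic} if, for some $\kappa<1$,
\begin{equation}\label{eq:ell}
|A^--B^-|\le\kappa|A^+-B^+|\qquad\text{for all }A,B\in K.
\end{equation}
A set $F\subset\C$ is \emph{porous at $0$ and $\infty$} if there is $\varepsilon>0$ such that, for all $r<\varepsilon$ and all $r>1/\varepsilon$, the disc $B(0,r)$ contains a disc of radius $\varepsilon r$ disjoint from $F$.

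\begin{corollary}\label{cor:por}
For a closed elliptic set $K\ni0$, inequality \eqref{KMS} holds if and only if $Ke_1=\{Ae_1:A\in K\}$ is porous at $0$ and $\infty$.
\end{corollary}
For $K=\mathrm{SO}(2)-\mathrm{Id}$ this is the full space form of the estimate in \cite{MSZ}.
\begin{proof}
For $\Curl$-free $P\in L^2$ we have $\norm{P^+}_2=\norm{P^-}_2$. Together with \eqref{eq:ell} for $B=0$, this gives \eqref{eq:K}.

Every limit set $L$ satisfies \eqref{eq:ell}. We claim that $L^\B=L$. Let $\Psi$ be periodic with mean zero. Apply \eqref{eq:ell} to the points of $L$ nearest to $a+\Psi(x)$ and $a+\Psi(y)$, and integrate in $x$ and $y$. With norms in $L^2(\T^2)$, we obtain
\[
\norm{\Psi^-}\le\kappa\norm{\Psi^+}+C\norm{\dist(a+\Psi,L)}.
\]
Since also $\norm{\Psi^+}\le\norm{\Psi^-}+C\norm{T\Psi}$, it follows that $\dist(a,L)\le C\varrho_L(a)$. This proves the claim.

The map $A\mapsto Ae_1=A^++A^-$ is bi-Lipschitz on elliptic sets. So the limit sets of $Ke_1$ are the closed sets $Le_1$. Porosity means exactly that none of them is $\C$. Indeed, holes pass to the limit. Conversely, if the holes in $B(0,r_j)$ have radius $o(r_j)$, we rescale by $\tau_jr_j$ with $\tau_j\to0$ slowly and obtain $\C$.

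Let $Le_1\ne\C$, and let $P$ be a point singularity in $L$. Away from the origin, $P$ is locally the gradient of a map $\psi$. By \eqref{eq:ell}, the difference quotients of $\psi$ satisfy $|\bar\partial\,\cdot|\le\kappa|\partial\,\cdot|$. By Caccioppoli's inequality, $Pe_1=\partial_1\psi$ lies in $W^{1,2}_\loc$ and satisfies the same inequality. It is thus quasiregular on $\C\setminus\{0\}$, and it omits a disc. By the Sto\"ilow factorisation \cite[Sec.~5.5]{AIM} and Liouville's theorem, $Pe_1$ is constant. Hence $P$ is constant, which contradicts $w\ne0$.

Now let $Le_1=\C$. By Kirszbraun's theorem, $L$ lies in the graph $\{A^-=H(A^+)\}$ of a $\kappa$-Lipschitz map $H\colon\C\to\C$ with $H(0)=0$. As $A\mapsto Ae_1$ is injective on the graph, $L$ is the whole graph. The operator $\partial\bar\partial^{-1}$ is an isometry of $L^2$. So for each point source $d$, the equation
\[
P^+=\partial\bar\partial^{-1}H(P^+)+\bar\partial^{-1}d
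\]
has a solution in $L^2$. With $P^-=H(P^+)$ we obtain an $L$-valued field with $\Curl P=2id$ and $\norm P_2\ge c\norm{Id}_2$. By \eqref{eq:dh}, inequality \eqref{eq:S} fails for $L$, and therefore for $K$.
\end{proof}

\subsection{An optimal constant}
The infimum in Theorem \ref{thm:test} can exceed the Korn constant. Let $n=2$, $\B=\Curl$ and $\A=\sym$, with the Frobenius norm. For $\gamma^2>2$ and $|\xi|=1$, minimising in the two free entries gives
\[
\min_{A\xi^\perp=w}\big(\gamma^2|\sym A|^2-|A|^2\big)=(\gamma^2-1)\Big(\langle w,\xi^\perp\rangle^2-\frac2{\gamma^2-2}\langle w,\xi\rangle^2\Big).
\]
Point sources are radial. By Plancherel's theorem, the minimum of $\gamma^2\norm{\sym P}_2^2-\norm P_2^2$ subject to $\Curl P=wd$ is therefore a positive multiple of $\norm{Id}_2^2$ times the mean of this expression over $\xi$. For $w\neq0$ the mean is nonnegative exactly when $\gamma\ge2$. Hence $(\mathrm T_\gamma^0)$ holds for $\gamma=2$ and fails for $\gamma<2$. The infimum is $2$, whereas the Korn constant for gradients is $\sqrt2$.

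\subsection{The algebraic condition is not sufficient}
In view of \eqref{eq:alg}, one might expect that for a cone with $K=K^\B$ which satisfies \eqref{eq:K}, the condition $\bigcap_{\xi\ne0}\B[\xi](K)=\{0\}$ implies \eqref{KMS}. We show that this is false.

Let $n=2$, let $V$ be the space of real linear maps $\R^2\to\C^4$, and let $\B=\Curl$. In the coordinates $x=e^{t+i\alpha}$, consider the gradient $P$ of the multivalued map
\[
\big(t+i\alpha,\ e^{i(t-\alpha)},\ e^{it},\ e^{i(t+\alpha)}\big).
\]
Then $\Curl P=(2\pi i,0,0,0)\delta_0$ and $P=|x|^{-1}A(\alpha,e^{it})$. Here $A(\alpha,\omega)$ maps the unit vector with argument $\alpha+\varphi$ to
\[
\Big(e^{i\varphi},\ \big(i\omega e^{ij\alpha}(\cos\varphi+j\sin\varphi)\big)_{j=-1,0,1}\Big).
\]
Let $K=\{\rho A(\alpha,\omega):\rho\ge0,\ \alpha\in\R,\ |\omega|=1\}$. Then $P$ is a point singularity in $K^\B$, so \eqref{KMS} fails.

On the other hand, the first complex row of $A\in K$ is conformal, and its norm is a fixed multiple of $|A|$. This gives \eqref{eq:K}.

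Next let $a\in K^\B$, with a minimising sequence $\Psi_m$ for $\varrho_K(a)$. By ellipticity of the conformal matrices, the first rows of $\Psi_m$ tend to zero in $L^2$. The map $\rho e^{i\alpha}\mapsto\rho A(\alpha,\omega)$ is Lipschitz, uniformly in $|\omega|=1$. So $a+\Psi_m$ approaches in $L^2$ the set of those $A\in K$ with the same first row as $a$. This set lies in an affine plane, parametrised by $\omega\in\C$, whose direction contains no matrix of rank one. By ellipticity again, $\Psi_m\to0$ and $a\in K$. Thus $K^\B=K$.

Finally, $\B[\xi]A=A\xi^\perp$. Suppose that $b\ne0$ lies in $K\nu$ for every unit vector $\nu$. The first component of $b$ fixes $\rho>0$ and $\varphi$, so $\alpha$ takes all values as $\nu$ varies. At least two of the numbers $\cos\varphi+j\sin\varphi$ are nonzero. The quotient of the corresponding components of $b$ is then a nonconstant function of $\alpha$, which is absurd. Hence $\bigcap_{\xi\ne0}\B[\xi](K)=\{0\}$.

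\subsection{The constant rank hypothesis}\label{sec:rank}
Without constant rank, \eqref{KMS} does not imply \eqref{eq:K}. Let $n=2$, $V=\R^2$, $\B P=(\partial_1P_1,\partial_2P_2)$ and $K=\{|a_1|=|a_2|\}$. We have $|a|^2=2|a_1a_2|+2\dist(a,K)^2$, and Gagliardo's inequality gives
\[
\int|P_1P_2|\dd x\le\norm{\partial_1P_1}_1\norm{\partial_2P_2}_1.
\]
So \eqref{KMS} holds. However, let $0\ne\chi\in C_c^\infty(\R^2)$ and
\[
U_j=\chi(x)\big(\operatorname{sgn}\sin(2\pi jx_2),\ \operatorname{sgn}\sin(2\pi jx_1)\big).
\]
These fields are $K$-valued and have constant $L^2$-norm. By \eqref{eq:osc} and approximation by trigonometric polynomials, $TU_j\to0$ in $L^2$. Hence \eqref{eq:K} fails. For operators of non-constant rank and nonlinear $K$, Theorem \ref{thm:main} thus characterises \eqref{eq:S}, but gives only a sufficient condition for \eqref{KMS}.

\end{document}
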